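\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,bbm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\newcommand{\Corep}{\mathrm{Corep}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CatC}{\mathcal{C}}
\newcommand{\CatD}{\mathcal{D}}
\newcommand{\CatCC}{\mathscr{C}}
\newcommand{\CatDD}{\mathscr{D}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Unitb}{\mathbbm{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Duality for partial compact quantum groups]{A short proof of
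Tannaka-Kre\u{\i}n-Woronowicz duality for partial compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent De Commer and Timmermann showed that partial compact quantum groups
correspond bijectively to partial fusion C$^*$-categories realized on bigraded
Hilbert spaces. We prove this directly from the axioms. The proof needs no weak
multiplier Hopf algebras, no structure theory of the antipode, and no prior
knowledge of Schur orthogonality or of the faithfulness of the integral.
Corepresentations are unitarized by means of the Cauchy-Schwarz inequality, and a
single positivity formula gives both existence and uniqueness of the quantum group
attached to a category.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

S.L. Woronowicz proved in \cite{Wor2} that a compact quantum group can be rebuilt
from its concrete category of unitary representations. T. Hayashi studied compact
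quantum groupoids with a finite classical object set in \cite{Hay1}, and a Tannaka
duality for face algebras in \cite{Hay2}. In \cite{DCT}, K. De Commer and
T. Timmermann removed the finiteness assumption on the object set. Their main
theorem identifies the resulting \emph{partial compact quantum groups} with
\emph{partial fusion C$^*$-categories} that are equipped with a unitary tensor
functor into bigraded Hilbert spaces.

The proof in \cite{DCT}, which is the only proof of the full statement known to us,
first develops a structure theory. The theory of weak multiplier Hopf algebras
\cite{BGL,VDW} is used to show that the antipode is bijective and reverses products
and coproducts. The integral is shown to be invariant under the antipode, strongly
invariant and faithful. Intertwiners are averaged to get complete reducibility. The
Schur orthogonality relations are derived by comparing a corepresentation with its
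bidual, and they lead to a Peter-Weyl decomposition. Unitarizability comes last, by
an embedding into the regular corepresentation.

We prove the same theorem, in the same generality, without this chain of results.
Three observations replace it.
\begin{enumerate}[label=(\arabic*)]
\item Unitarizability can be proved first. The averaged inner product on a
corepresentation $u$ is definite even if the integral $\phi$ is not known to be
faithful: a vector $\eta$ is recovered by applying $\phi$ to $S(u)u\eta$, so the
Cauchy-Schwarz inequality excludes null vectors. After this, complements are
orthogonal complements and duals are complex conjugates.
\item A corepresentation is an infinite matrix, but it is tiled by \emph{finite}
rectangular blocks, and the antipode axioms say that each block is invertible. So
multipliers are not needed. In the reconstruction, one formula defines both the
antipode and the $*$-operation, and uniqueness of inverses forces the latter to be
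antimultiplicative and involutive.
\item Orthogonality has to be computed only once, in the reconstructed algebra,
where it is a case of Frobenius reciprocity. This computation shows that the integral
is positive, which gives existence. It also shows that the comparison map to any
other quantum group with the same category is injective, which gives uniqueness. The
Peter-Weyl theorem and the faithfulness of the integral then follow as corollaries.
\end{enumerate}

The tools themselves are classical, and our contribution is the shorter route. The
coefficient space of a fiber functor, with the antipode coming from duals, is
described in \cite{Ulb,JoS}, and for weak Hopf algebras in \cite{Hay2,Pfe}. Indexing
matrices by the edges of a graph is customary for face algebras. Averaging an inner
product is Weyl's unitarian trick. It is used in \cite{Wor1} inside a C$^*$-algebra,
and in \cite{DiK} for a positive definite integral, together with the fundamental
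theorem on coalgebras. The identity to which we apply the Cauchy-Schwarz inequality
also underlies the proofs of faithfulness in \cite{VDae,DCT}. For one object,
formulas for the involution and the invariant state in terms of duality morphisms,
and the use of a faithful invariant state to get injectivity, are familiar, see
\cite{Wor2,BDV,NeT}. From \cite{DCT} we keep the regular corepresentation, the
restriction of intertwiners to one column, and the final counting of irreducibles.
All of these are proved again below.

Among later works, S. Malacarne \cite{Mal} gave a short proof for one object. It
constructs a Hopf $*$-algebra and then invokes the general theory of compact quantum
groups, whose analogue for infinitely many objects is the structure theory described
above. L. Rollier and S. Vaes \cite{RoV} built the algebra of a partial compact
quantum group from a category of bimodules on their way to quantum automorphism
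groups of graphs, and their reconstruction was generalized in \cite{Rol}.

The paper has four sections. The \emph{first section} recalls the axioms of a partial
compact quantum group and proves a lemma on inverses of matrices. The \emph{second
section} recalls the categorical notions. In the \emph{third section} we pass from a
quantum group to a category. In the \emph{fourth section} we go back, and obtain the
duality as Theorem \ref{TheoMain}. Beyond the formal facts on tensor
C$^*$-categories recalled in the second section, no outside result is used.

\emph{Note}: inner products are linear in the \emph{second} variable, and all direct
sums and tensor products are algebraic.

\section{Partial compact quantum groups}

\subsection{The axioms}

We write out the definitions of \cite[Section 1]{DCT} in terms of the total algebra.
Let $I$ be a set, and let $A$ be a complex algebra with mutually orthogonal, possibly
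zero, idempotents $\Unit^k_m$ for $k,m\in I$, such that
\[A=\bigoplus_{k,l,m,n}A^{kl}_{mn},\qquad A^{kl}_{mn}=\Unit^k_mA\Unit^l_n.\]
Assume given linear maps $\Delta_{pq}\colon A\to A\otimes A$ for $p,q\in I$, sending
$A^{kl}_{mn}$ into $A^{kl}_{pq}\otimes A^{pq}_{mn}$, and a functional $\epsilon$
which vanishes on $A^{kl}_{mn}$ unless $(k,l)=(m,n)$. Let $M$ denote the
multiplication map.

\begin{Def}\label{DefPCQG}
Consider the following conditions, in which $a\in A^{kl}_{mn}$ and
$b\in\Unit^l_nA$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} One has
$(\Delta_{pq}\otimes\id)\Delta_{p'q'}=(\id\otimes\Delta_{p'q'})\Delta_{pq}$ and
$(\epsilon\otimes\id)\Delta_{kl}(a)=a=(\id\otimes\epsilon)\Delta_{mn}(a)$. If one of
$p,q$ is fixed, then $\Delta_{pq}(a)\neq0$ for only finitely many values of the
other.
\item\label{A2} One has $\epsilon(\Unit^k_k)=1$,
$\epsilon(ab)=\epsilon(a)\epsilon(b)$, and
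\[\Delta_{pq}(\Unit^k_m)=\delta_{pq}\Unit^k_p\otimes\Unit^p_m,\qquad
\Delta_{pq}(ab)=\sum_r\Delta_{pr}(a)\Delta_{rq}(b).\]
\item\label{A3} There is a linear map $S$, the \emph{antipode}, with
$S(A^{kl}_{mn})\subseteq A^{nm}_{lk}$ and
\[\sum_pM(S\otimes\id)\Delta_{pq}(a)=\epsilon(a)\Unit^q_n,\qquad
\sum_qM(\id\otimes S)\Delta_{pq}(a)=\epsilon(a)\Unit^k_p.\]
\item\label{A4} $A$ is a $*$-algebra, $(\Unit^k_m)^*=\Unit^k_m$ and
$\Delta_{pq}(a)^*=\Delta_{qp}(a^*)$.
\item\label{A5} There is a functional $\phi$, the \emph{integral}, which vanishes on
$A^{kl}_{mn}$ unless $k=l$ and $m=n$, such that $\phi(\Unit^k_k)=1$,
$\phi(c^*c)\geq0$ for all $c\in A$, and
\[(\id\otimes\phi)\Delta_{pp}(a)=\phi(a)\Unit^k_p,\qquad
(\phi\otimes\id)\Delta_{pp}(a)=\phi(a)\Unit^p_m.\]
\end{enumerate}
One calls $A$ a \emph{partial bialgebra} if \ref{A1} and \ref{A2} hold, and a
\emph{partial Hopf algebra} if \ref{A3} holds too. If all five conditions hold, we
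call $A$ a \emph{partial compact quantum group}. An \emph{isomorphism} is a linear
bijection preserving all of this structure.

Given a surjection $\varphi\colon I\to\mathscr{I}$, we say that $A$ is \emph{based
over $\varphi$} if $\Unit^k_m\neq0$ exactly when $\varphi(k)=\varphi(m)$.
\end{Def}

\begin{Rem}
The first invariance identity in \ref{A5}, applied to $\Unit^m_m$, reads
$\phi(\Unit^k_m)\Unit^m_k=\Unit^m_k$. So the relation $\Unit^k_m\neq0$ is symmetric,
and
\begin{equation}\label{EqNorm}
\phi(\Unit^k_m)=1\quad\text{whenever }\Unit^k_m\neq0.
\end{equation}
By \ref{A2} the relation is also reflexive and transitive. Thus every partial compact
quantum group is based over a quotient $\mathscr{I}$ of $I$, its \emph{hyperobject
set}.
\end{Rem}

For the rest of the paper we fix $\varphi\colon I\twoheadrightarrow\mathscr{I}$, and
write $I_\alpha=\varphi^{-1}(\alpha)$.

\subsection{Matrices indexed by graphs}

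Here only the algebra $A$ and its idempotents play a role. By a \emph{graph} we mean
a set $E$ with two maps $s,t\colon E\to I$ whose fibers are finite. We write
$e\colon k\to l$ if $s(e)=k$ and $t(e)=l$.

\begin{Def}
An \emph{$E$-matrix} is a family $u=(u_{ef})_{e,f\in E}$ with $u_{ef}\in A^{kl}_{mn}$
for $e\colon k\to l$ and $f\colon m\to n$. A family $w=(w_{fe})$ with
$w_{fe}\in A^{lk}_{nm}$ is a \emph{left inverse}, resp.\ a \emph{right inverse}, of
$u$ if
\begin{align}
\sum_{t(e)=l}w_{fe}u_{ef'}&=\delta_{ff'}\Unit^l_{t(f)}
&&\text{for all }l\in I,\ f,f'\in E,\tag{L}\label{EqL}\\
\text{resp.}\quad\sum_{s(f)=m}u_{ef}w_{fe'}&=\delta_{ee'}\Unit^{s(e)}_m
&&\text{for all }m\in I,\ e,e'\in E.\tag{R}\label{EqR}
\end{align}
If both hold, $w$ is an \emph{inverse} of $u$.
\end{Def}

Thus $w$ inverts each of the finite blocks $(u_{ef})_{t(e)=l,\,s(f)=m}$.

If $E,E'$ are graphs, the paths $eg$ with $e\in E$, $g\in E'$ and $t(e)=s(g)$ form a
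graph. An $E$-matrix $u$ and an $E'$-matrix $v$ give a matrix $u\boxtimes v$ on it,
with $(u\boxtimes v)_{eg,fh}=u_{ef}v_{gh}$.

\begin{Lem}\label{LemInv}
\begin{enumerate}[label=(\arabic*)]
\item If $u$ has a left inverse $w$ and a right inverse $w'$, then $w=w'$.
\item If $w$ and $z$ are left inverses of $u$ and $v$, then the family with entry
$z_{hg}w_{fe}$ at $(fh,eg)$ is a left inverse of $u\boxtimes v$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The finite sum $\sum_{t(g)=t(e)}\sum_{s(h)=s(f)}w_{fg}u_{gh}w'_{he}$ equals
$w'_{fe}$ by \eqref{EqL}, and $w_{fe}$ by \eqref{EqR}.

(2) For paths $fh$ and $f'h'$,
\[\sum_{t(g)=l}z_{hg}\Big(\sum_{t(e)=s(g)}w_{fe}u_{ef'}\Big)v_{gh'}
=\delta_{ff'}\sum_{t(g)=l}z_{hg}v_{gh'}
=\delta_{ff'}\delta_{hh'}\Unit^l_{t(h)}.\qedhere\]
\end{proof}

\section{Concrete partial fusion C$^*$-categories}

For $\alpha,\beta\in\mathscr{I}$, a \emph{space of type $(\alpha,\beta)$} is a vector
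space $V=\bigoplus_{k\in I_\alpha,\,l\in I_\beta}V_{kl}$ whose rows
$\bigoplus_lV_{kl}$ and columns $\bigoplus_kV_{kl}$ are finite-dimensional. We speak
of a \emph{Hilbert space of type $(\alpha,\beta)$} if $V$ has an inner product making
the $V_{kl}$ mutually orthogonal. Maps between such spaces preserve the bigrading.
Bases consist of homogeneous vectors, and are orthonormal in the Hilbert case unless
we say otherwise. A basis is thus a graph, with $e\colon k\to l$ if $e\in V_{kl}$.

The tensor product is $(V\otimes_IW)_{km}=\bigoplus_lV_{kl}\otimes W_{lm}$. In it, we
read $\xi\otimes\eta$ as zero if $\xi\in V_{kl}$ and $\eta\in W_{l'm}$ with
$l\neq l'$. The unit of type $(\alpha,\alpha)$ is the Hilbert space
$\C^{(I_\alpha)}$, whose basis has one loop $\omega_k\colon k\to k$ for each
$k\in I_\alpha$.

\begin{Def}
A \emph{partial fusion C$^*$-category} $\CatCC$ over $\mathscr{I}$ is a family of
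essentially small semi-simple C$^*$-categories $\CatC_{\alpha\beta}$, with bilinear
$*$-functors
$\otimes\colon\CatC_{\alpha\beta}\times\CatC_{\beta\gamma}\to\CatC_{\alpha\gamma}$,
irreducible units $\Unitb_\alpha\in\CatC_{\alpha\alpha}$, and coherent unitary
associativity and unit constraints. Moreover, each $X\in\CatC_{\alpha\beta}$ must
have a \emph{dual}: an object $\bar X\in\CatC_{\beta\alpha}$ with morphisms
$\ev\colon\bar X\otimes X\to\Unitb_\beta$ and
$\coev\colon\Unitb_\alpha\to X\otimes\bar X$ such that
\begin{equation}\label{EqSnake}
(\id\otimes\ev)(\coev\otimes\id)=\id_X,\qquad
(\ev\otimes\id)(\id\otimes\coev)=\id_{\bar X}.
\end{equation}
\end{Def}

As usual we suppress the constraints. Semi-simplicity means that finite direct sums
exist and that each object is a finite orthogonal sum of \emph{irreducible} ones,
that is, of objects with endomorphism algebra $\C$. It holds in any C$^*$-category
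with direct sums, subobjects and finite-dimensional morphism spaces. Taking adjoints
in \eqref{EqSnake} shows that duals are two-sided. From \eqref{EqSnake} one also gets
\emph{Frobenius reciprocity}: for $X,Y\in\CatC_{\alpha\beta}$, the map
$T\mapsto\ev\circ(\id\otimes T)$ is a bijection
$\Mor(Y,X)\to\Mor(\bar X\otimes Y,\Unitb_\beta)$.

\begin{Def}
A \emph{unital morphism} $F$ from $\CatCC$ to bigraded Hilbert spaces, \emph{based
over $\varphi$}, consists of linear $*$-functors from each $\CatC_{\alpha\beta}$ to
the Hilbert spaces of type $(\alpha,\beta)$, with natural unitaries
\[F(X)\otimes_IF(Y)\cong F(X\otimes Y),\qquad\C^{(I_\alpha)}\cong F(\Unitb_\alpha)\]
compatible with the constraints. We call $(\CatCC,F)$ a \emph{concrete partial fusion
C$^*$-category over $\varphi$}.

An \emph{equivalence} $(\CatCC,F)\to(\CatDD,F')$ is a family of $*$-equivalences
$G\colon\CatC_{\alpha\beta}\to\CatD_{\alpha\beta}$ with a unitary monoidal structure,
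together with a unitary monoidal natural isomorphism $F\cong F'G$.
\end{Def}

We treat the two displayed unitaries as identifications, and write $T\xi$ for
$F(T)\xi$.

\begin{Rem}
These are the notions of \cite[Section 2]{DCT}, where irreducibility of the units is
a standing assumption and the target of $F$ is denoted
$\{\mathrm{Hilb}_{\mathrm{fd}}\}_{I\times I}$. Our first unitary is the orthogonal
sum of the isometries called $\iota^{(klm)}_{X,Y}$ there.
\end{Rem}

\section{The category of unitary corepresentations}

\subsection{Corepresentations}

Let $A$ be a partial bialgebra based over $\varphi$.

\begin{Def}
Let $V$ be a space of type $(\alpha,\beta)$ with basis $E$. A \emph{corepresentation}
of $A$ on $V$ is an $E$-matrix $u$ such that
\begin{equation}\label{EqCorep}
\Delta_{pq}(u_{ef})=\sum_{g\colon p\to q}u_{eg}\otimes u_{gf},\qquad
\epsilon(u_{ef})=\delta_{ef}.
\end{equation}
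Under a change of basis with scalar matrix $W$, it is replaced by $W^{-1}uW$. A
\emph{morphism} $u\to v$ is a map $T$ of the underlying spaces with $Tu=vT$.
\end{Def}

This is the definition of \cite[Section 3]{DCT}, written in a basis. By \ref{A2}, if
$u$ and $v$ are corepresentations on $V$ and $V'$, then $u\boxtimes v$ is one on
$V\otimes_IV'$, and tensor products of morphisms are morphisms. The units for
$\boxtimes$ are the \emph{trivial} corepresentations $(\Unit^k_m)_{k,m\in I_\alpha}$
on $\C^{(I_\alpha)}$.

\begin{Lem}\label{LemCorep}
\begin{enumerate}[label=(\arabic*)]
\item The entries of corepresentations span $A$.
\item If $A$ is a partial Hopf algebra, each corepresentation $u$ has the inverse
$S(u)=(S(u_{fe}))_{f,e}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $a\in A^{kl}_{mn}$, and let $V_{pq}\subseteq A^{kl}_{pq}$ consist of all
$(\id\otimes\psi)\Delta_{pq}(a)$ with $\psi$ a functional on $A$. By \ref{A1},
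$V=\bigoplus V_{pq}$ is a space of type $(\varphi(k),\varphi(l))$ which contains $a$
and satisfies $\Delta_{pq}(V)\subseteq V_{pq}\otimes A$. Choose a basis, and write
$\Delta_{pq}(f)=\sum_{e\colon p\to q}e\otimes u_{ef}$. Coassociativity and the counit
property give \eqref{EqCorep}, and also $f=\sum_{e\colon k\to l}\epsilon(e)u_{ef}$.
So $V$ lies in the span of the $u_{ef}$.

(2) For the entries of $u$, the two identities in \ref{A3} are \eqref{EqL} and
\eqref{EqR}.
\end{proof}

\subsection{Unitarizability}

Let now $A$ be a partial compact quantum group based over $\varphi$.

\begin{Def}
A corepresentation $u$ on a Hilbert space is \emph{unitary} if $S(u)=u^*$, where
$(u^*)_{fe}=u_{ef}^*$. The unitary corepresentations of type $(\alpha,\beta)$, with
all morphisms between them, form the category $\Corep_u(A)_{\alpha\beta}$. We denote
the forgetful functor by $F_A$.
\end{Def}

By Lemmas \ref{LemInv}(1) and \ref{LemCorep}(2), $u$ is unitary as soon as $u^*$ is a
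\emph{left} inverse of $u$.

\begin{Prop}\label{PropUnitarize}
Every corepresentation of $A$ is unitary for a suitable inner product.
\end{Prop}

\begin{proof}
Let $u$ be a corepresentation on a space $V$ of type $(\alpha,\beta)$ with basis $E$.
For $e\in E$ and $\eta=\sum_f\eta_ff\in V$, put $u_{e\eta}=\sum_f\eta_fu_{ef}$. Fix
$l\in I_\beta$ and define
\[\langle\xi,\eta\rangle=\sum_{t(e)=l}\phi(u_{e\xi}^*u_{e\eta}).\]
This form is positive semi-definite. The spaces $V_{mn}$ are mutually orthogonal for
it, by the grading of $A$ and the support condition on $\phi$.

Suppose that $\eta\in V_{mn}$ and $\langle\eta,\eta\rangle=0$. Then
$\phi(u_{e\eta}^*u_{e\eta})=0$ whenever $t(e)=l$, so $\phi(Au_{e\eta})=0$ by the
Cauchy-Schwarz inequality. By \eqref{EqNorm} and \eqref{EqL}, we get for each
$f\colon m\to n$ in $E$ that
\[\eta_f=\phi(\eta_f\Unit^l_n)=\sum_{t(e)=l}\phi\big(S(u_{fe})u_{e\eta}\big)=0.\]
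Hence the form is an inner product.

Let $E'$ be an orthonormal basis for it, and $v=W^{-1}uW$ the matrix of the
corepresentation in this basis. For $e\in E$ and $f\in E'$ we have
$u_{ef}=(uW)_{ef}$, so that
$\Delta_{pq}(u_{ef})=\sum_{g}u_{eg}\otimes v_{gf}$, with $g\colon p\to q$ running
through $E'$. Take $f,f'\in E'$, and apply $(\phi\otimes\id)\Delta_{qq}$ to the
element $\sum_{t(e)=l}u_{ef}^*u_{ef'}$, whose integral is $\delta_{ff'}$. By
\ref{A5}, \ref{A2} and \ref{A4},
\[\delta_{ff'}\Unit^q_{t(f)}
=\sum_p\sum_{g,g'\colon p\to q}\langle g,g'\rangle\,v_{gf}^*v_{g'f'}
=\sum_{t(g)=q}v_{gf}^*v_{gf'}.\]
So $v^*$ is a left inverse of $v$.
\end{proof}

\subsection{Semi-simplicity and duality}

\begin{Prop}\label{PropCat}
$(\Corep_u(A),F_A)$ is a concrete partial fusion C$^*$-category over $\varphi$.
\end{Prop}

\begin{proof}
For a trivial corepresentation $u$, the family $u^*$ clearly satisfies \eqref{EqL},
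so $u$ is unitary. Tensor products of unitary corepresentations are unitary by Lemma
\ref{LemInv}(2). The constraints are those of $\otimes_I$, and $F_A$ preserves tensor
products and units.

Let $T\colon u\to v$ be a morphism in $\Corep_u(A)_{\alpha\beta}$. Applying $S$ to
the entries of $Tu=vT$ gives $Tu^*=v^*T$, hence $uT^*=T^*v$. So $T^*$ is a morphism.
Next, fix $l\in I_\beta$. By \eqref{EqL},
\[T_{hf}\Unit^l_{t(h)}=\sum_{t(g)=l}v_{gh}^*(vT)_{gf}
=\sum_{t(g)=l}v_{gh}^*(Tu)_{gf}.\]
Here $\Unit^l_{t(h)}\neq0$, and the right hand side involves only the restriction of
$T$ to the $l$-th column. Restriction to that column is therefore a faithful
$*$-functor to finite-dimensional Hilbert spaces. It follows that
$\Corep_u(A)_{\alpha\beta}$ is a C$^*$-category with finite-dimensional morphism
spaces, and that the trivial corepresentations are irreducible. Direct sums exist. So
do subobjects, since $u$ is block diagonal in a basis of eigenvectors of any
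projection in $\Mor(u,u)$. This proves semi-simplicity.

To construct duals, note first that $\epsilon'(a)=\overline{\epsilon(a^*)}$ is also a
counit, by \ref{A4}. Hence
$\epsilon=(\epsilon\otimes\epsilon')\Delta_{kl}=\epsilon'$ on $A^{kl}_{kl}$, and so
on $A$. Let $u$ be unitary on $V$, with basis $E$. Let $\bar V$ have a basis vector
$\bar e\colon l\to k$ for each $e\colon k\to l$ in $E$. By \ref{A4} and
$\epsilon=\epsilon'$, the formula $\bar u_{\bar e\bar f}=u_{ef}^*$ defines a
corepresentation on $\bar V$. The maps
\[\ev(\bar e\otimes f)=\delta_{ef}\,\omega_{t(f)},\qquad
\coev(\omega_k)=\sum_{s(e)=k}e\otimes\bar e\]
satisfy \eqref{EqSnake}. Identity \eqref{EqL} for $w=u^*$ says precisely that $\ev$
is a morphism from $\bar u\boxtimes u$ to a trivial corepresentation, and \eqref{EqR}
says that $\coev$ is a morphism from a trivial corepresentation to
$u\boxtimes\bar u$. By Proposition \ref{PropUnitarize}, some inner product on
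$\bar V$ makes $\bar u$ an object of $\Corep_u(A)$.
\end{proof}

\section{Tannaka-Kre\u{\i}n-Woronowicz duality}

Let $(\CatCC,F)$ be a concrete partial fusion C$^*$-category over $\varphi$. Choose a
set $\Irr$ of representatives for the irreducible objects of all the
$\CatC_{\alpha\beta}$, containing the units, and a basis $E_x$ of $F(x)$ for each
$x\in\Irr$.

\subsection{The partial bialgebra of coefficients}

Put
\[A=A(\CatCC,F)=\bigoplus_{x\in\Irr}\overline{F(x)}\otimes F(x),\qquad
A^{kl}_{mn}=\bigoplus_{x\in\Irr}\overline{F(x)_{kl}}\otimes F(x)_{mn},\]
where the bar denotes the conjugate space and $\otimes$ is the ordinary tensor
product. For any object $X$, choose isometries $J_i\colon x_i\to X$ with
$x_i\in\Irr$ and $\sum_iJ_iJ_i^*=\id$. For $\xi,\eta\in F(X)$, define
\begin{equation}\label{EqBracket}
[\xi|\eta]=[\xi|\eta]_X=\sum_i\overline{J_i^*\xi}\otimes J_i^*\eta\in A.
\end{equation}
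The elements $[e|f]_x$ with $x\in\Irr$ and $e,f\in E_x$ form the \emph{standard
basis} of $A$.

\begin{Lem}\label{LemUniv}
The element $[\xi|\eta]_X$ does not depend on the choice of the $J_i$, and
\begin{equation}\label{EqNat}
[\xi|T\eta]_Y=[T^*\xi|\eta]_X,\qquad T\in\Mor(X,Y),\ \xi\in F(Y),\ \eta\in F(X).
\end{equation}
If sesquilinear maps $b_X$ on the spaces $F(X)$, with values in one vector space,
satisfy the same relation, then $[\xi|\eta]_X\mapsto b_X(\xi,\eta)$ is a well-defined
linear map on $A$.
\end{Lem}

\begin{proof}
Decompose $Y$ by isometries $K_j\colon y_j\to Y$. Then $c_{ji}=K_j^*TJ_i$ is a scalar
if $x_i=y_j$, and zero otherwise. Both sides of \eqref{EqNat} equal
$\sum_{x_i=y_j}c_{ji}\,\overline{K_j^*\xi}\otimes J_i^*\eta$. The case $T=\id$ gives
the independence. The last claim holds because
$b_X(\xi,\eta)=\sum_ib_{x_i}(J_i^*\xi,J_i^*\eta)$.
\end{proof}

We define
\begin{gather*}
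[\xi|\eta]_X\,[\xi'|\eta']_Y=[\xi\otimes\xi'|\eta\otimes\eta']_{X\otimes Y},\qquad
\Unit^k_m=[\omega_k|\omega_m]_{\Unitb_\alpha}\quad(k,m\in I_\alpha),\\
\Delta_{pq}([\xi|\eta]_X)=\sum_{g\colon p\to q}[\xi|g]_X\otimes[g|\eta]_X,\qquad
\epsilon([\xi|\eta]_X)=\langle\xi,\eta\rangle,
\end{gather*}
where $g$ runs through a basis of $F(X)_{pq}$. The product is zero if $X\otimes Y$ is
undefined, and $\Unit^k_m=0$ if $\varphi(k)\neq\varphi(m)$. The tensor
$\sum_gg\otimes\overline{g}$ represents the identity operator of $F(X)_{pq}$. So the
choice of basis does not matter, and more generally
\begin{equation}\label{EqDualBases}
\sum_{g\colon p\to q}[\xi|g]\otimes[g|\eta]=\sum_i[\xi|\zeta_i]\otimes[\zeta^i|\eta]
\end{equation}
for any two linear bases of $F(X)_{pq}$ which are \emph{dual}, meaning that
$\langle\zeta^i,\zeta_j\rangle=\delta_{ij}$.

\begin{Lem}\label{LemBialg}
These formulas make $A$ a partial bialgebra based over $\varphi$. For each object
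$X$, the matrix $u^X=([e|f]_X)_{e,f}$ is a corepresentation on $F(X)$. Each
$T\colon X\to Y$ gives a morphism $F(T)\colon u^X\to u^Y$, one has
$u^{X\otimes Y}=u^X\boxtimes u^Y$, and $u^{\Unitb_\alpha}$ is trivial.
\end{Lem}

\begin{proof}
By Lemma \ref{LemUniv}, the operations are well-defined if they respect
\eqref{EqNat}. This is clear for $\epsilon$. For the product it follows, in each
factor, from $(T\otimes\id)^*=T^*\otimes\id$ and $(\id\otimes T)^*=\id\otimes T^*$.
The formula for $\Delta_{pq}$ sends both sides of \eqref{EqNat} to
$\sum_{g,h\colon p\to q}\langle h,Tg\rangle[\xi|h]_Y\otimes[g|\eta]_X$.

The product is associative because $\otimes_I$ is. The $\Unit^k_m$ are orthogonal
idempotents with $\Unit^k_mA\Unit^l_n=A^{kl}_{mn}$, because $\omega_k\otimes\xi$ and
$\xi\otimes\omega_l$ are the components of $\xi$ in the $k$-th row and the $l$-th
column. For $k,m\in I_\alpha$, the element $\Unit^k_m$ lies in the standard basis and
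so is non-zero.

The matrices $u^X$ satisfy \eqref{EqCorep} by definition, and this gives \ref{A1}. In
\ref{A2}, the formula for $\Delta_{pq}(ab)$ holds because the vectors $g\otimes h$
with $g\colon p\to r$, $h\colon r\to q$ and $r\in I$ form a basis of
$F(X\otimes Y)_{pq}$. The formula for $\epsilon(ab)$ is the definition of the inner
product on a tensor product, and the two formulas for the idempotents are
\eqref{EqCorep} for $u^{\Unitb_\alpha}$. Finally, $F(T)u^X=u^YF(T)$ restates
\eqref{EqNat}, and the last two claims restate the definitions.
\end{proof}

\subsection{Antipode and involution}

For $x\in\Irr$ in $\CatC_{\alpha\beta}$, choose a dual $(\bar x,\ev,\coev)$. Since
$\ev\neq0$ and $\Unitb_\beta$ is irreducible, we can rescale $\ev$ and $\coev$ so
that $\ev^*$ is an isometry. As $F(\Unitb_\beta)\neq0$, this shows in passing that
$F(x)\neq0$. For $e\colon k\to l$ in $E_x$, define $e^\flat,e^\sharp\in F(\bar x)_{lk}$
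by
\[\ev^*(\omega_l)=\sum_{t(e)=l}e^\flat\otimes e,\qquad
\coev(\omega_k)=\sum_{s(e)=k}e\otimes e^\sharp.\]
Taking adjoints, we get for all $\zeta\in F(\bar x)$ that
\begin{equation}\label{EqEv}
\ev(\zeta\otimes e)=\langle e^\flat,\zeta\rangle\,\omega_{t(e)},\qquad
\coev^*(e\otimes\zeta)=\langle e^\sharp,\zeta\rangle\,\omega_{s(e)}.
\end{equation}
The identities \eqref{EqSnake} now read $\langle e^\flat,f^\sharp\rangle=\delta_{ef}$
and $\zeta=\sum_e\langle e^\flat,\zeta\rangle e^\sharp$. So the $e^\flat$ and the
$e^\sharp$ with $e\colon k\to l$ are dual linear bases of $F(\bar x)_{lk}$.

Define a linear map $S$ and an antilinear map $*$ on the standard basis of $A$ by
\begin{equation}\label{EqStar}
S([f|e]_x)=[e|f]_x^{\,*}=[e^\flat|f^\sharp]_{\bar x}.
\end{equation}
They send $A^{kl}_{mn}$ into $A^{nm}_{lk}$ and $A^{lk}_{nm}$, respectively.

\begin{Prop}\label{PropStar}
The maps $S$ and $*$ satisfy \ref{A3} and \ref{A4}, and $S(u^X)=(u^X)^*$ for all $X$.
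\end{Prop}

\begin{proof}
Let $x$ be as above, $l\in I_\beta$ and $m\in I_\alpha$. By \eqref{EqNat} and
\eqref{EqEv},
\begin{align*}
\sum_{t(e)=l}[e^\flat|f^\sharp]\,[e|f']
&=[\ev^*(\omega_l)|f^\sharp\otimes f']=[\omega_l|\ev(f^\sharp\otimes f')]
=\delta_{ff'}\Unit^l_{t(f)},\\
\sum_{s(f)=m}[e'|f]\,[e^\flat|f^\sharp]
&=[e'\otimes e^\flat|\coev(\omega_m)]=[\coev^*(e'\otimes e^\flat)|\omega_m]
=\delta_{ee'}\Unit^{s(e)}_m.
\end{align*}
For other $l$ and $m$ the outer terms are zero. This is \ref{A3} on the standard
basis.

By sesquilinearity and \eqref{EqBracket}, the identity
$S([\eta|\xi]_X)=[\xi|\eta]_X^{\,*}$ holds for all $X,\xi,\eta$. So
$(u^X)^*=S(u^X)$, and by Lemma \ref{LemCorep}(2) this is an inverse of $u^X$. We now
check the four properties that make up \ref{A4}.

\emph{Idempotents.} For $X=\Unitb_\alpha$, identity \eqref{EqL} gives
$(\Unit^k_m)^*=(\Unit^k_m)^*\Unit^k_m=\Unit^k_m$.

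\emph{Products.} Let $u=u^X$ and $v=u^Y$. Then $u\boxtimes v=u^{X\otimes Y}$ has the
inverse $(u\boxtimes v)^*$. By Lemma \ref{LemInv} we get
$(u_{ef}v_{gh})^*=v_{gh}^*u_{ef}^*$ when $eg$ and $fh$ are paths. In all other cases
both sides vanish by the grading.

\emph{Involutivity.} Let $u=u^X$, $e\colon k\to l$ and $f\colon m\to n$. Applying $*$
to \eqref{EqL} gives $\sum_{t(g)=l}u_{gh}^*u_{gf}^{**}=\delta_{fh}\Unit^l_n$.
Together with \eqref{EqR}, this yields
\[u_{ef}=\sum_{s(h)=m}\,\sum_{t(g)=l}u_{eh}u_{gh}^*u_{gf}^{**}=u_{ef}^{**}.\]

\emph{Coproducts.} For $e,f\in E_x$, identity \eqref{EqDualBases} gives
\[\Delta_{qp}([e|f]^*)
=\sum_{g\colon p\to q}[e^\flat|g^\sharp]\otimes[g^\flat|f^\sharp]
=\Delta_{pq}([e|f])^*.\qedhere\]
\end{proof}

\subsection{The integral}

Define $\phi$ on the standard basis by $\phi([e|f]_x)=1$ if $x$ is a unit, and
$\phi([e|f]_x)=0$ otherwise.

\begin{Prop}\label{PropPos}
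The functional $\phi$ satisfies \ref{A5}, and $\phi(a^*a)>0$ for $a\neq0$. In
particular, $A$ is a partial compact quantum group based over $\varphi$.
\end{Prop}

\begin{proof}
The support and normalization conditions are clear. The invariance identities hold on
the $\Unit^k_m$ by \ref{A2}, and on the rest of the standard basis both of their
sides vanish.

For $x,y\in\Irr$, we have
$[e|f]_x^{\,*}[g|h]_y=[e^\flat\otimes g|f^\sharp\otimes h]_{\bar x\otimes y}$, read
as zero if $\bar x\otimes y$ is undefined. By Frobenius reciprocity,
$\bar x\otimes y$ contains no unit if $x\neq y$, while $\bar x\otimes x$ contains a
unit exactly once, through the isometry $\ev^*$. Hence the integral of this product
is zero if $x\neq y$, and by \eqref{EqBracket} and \eqref{EqEv},
\[\phi\big([e|f]_x^{\,*}[g|h]_x\big)
=\phi\big([\ev(e^\flat\otimes g)|\ev(f^\sharp\otimes h)]\big)
=\langle e^\flat,g^\flat\rangle\,\delta_{fh}.\]
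For $a=\sum c^x_{ef}[e|f]_x$ it follows that
\begin{equation}\label{EqPos}
\phi(a^*a)=\sum_{x\in\Irr}\,\sum_{f\in E_x}
\Big\|\sum_{e\in E_x}c^x_{ef}\,e^\flat\Big\|^2.
\end{equation}
Since the $e^\flat$ are linearly independent, this is strictly positive unless $a=0$.
\end{proof}

\subsection{The duality theorem}

\begin{Prop}\label{PropUnique}
Let $B$ be a partial compact quantum group based over $\varphi$. Any equivalence
$(\CatCC,F)\to(\Corep_u(B),F_B)$ induces an isomorphism $A(\CatCC,F)\to B$.
\end{Prop}

\begin{proof}
Let $G$ be the equivalence. Transporting $G(X)$ along the unitary
$F(X)\cong F_BG(X)$, we get a unitary corepresentation $v^X$ of $B$ on $F(X)$. Then
each $F(T)$ is a morphism, $v^{X\otimes Y}=v^X\boxtimes v^Y$, and
$v^{\Unitb_\alpha}$ is trivial. By Lemma \ref{LemUniv}, there is a linear map
\[\pi\colon A\to B,\qquad\pi(u^X_{ef})=v^X_{ef},\]
and it preserves the product, the $\Unit^k_m$, the $\Delta_{pq}$ and $\epsilon$. So it
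sends the inverse of $u^X$ to the inverse of $v^X$, which is unique by Lemma
\ref{LemInv}(1). This means that $\pi$ preserves $S$ and $*$.

By Lemma \ref{LemCorep}(1) and Proposition \ref{PropUnitarize}, $B$ is spanned by the
entries of unitary corepresentations. Each of these is isomorphic to some $v^X$, so
$\pi$ is surjective.

We claim that $\phi_B\circ\pi=\phi$, where $\phi_B$ is the integral of $B$. On the
$\Unit^k_m$ this is \eqref{EqNorm}. Let $x\in\Irr$ not be a unit, and put $v=v^x$. We
must show that $\phi_B(v_{ef})=0$. This is automatic unless $e$ and $f$ are loops, so
assume that $x\in\CatC_{\alpha\alpha}$ and fix a loop $f$. For all $e\in E_x$ and
$p\in I_\alpha$, invariance gives
\[\sum_{g\colon p\to p}v_{eg}\,\phi_B(v_{gf})=\phi_B(v_{ef})\Unit^{s(e)}_p.\]
This says that $\omega_p\mapsto\sum_{g\colon p\to p}\phi_B(v_{gf})\,g$ is a morphism
$v^{\Unitb_\alpha}\to v^x$. It is zero because $G$ is full and
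$\Mor(\Unitb_\alpha,x)=0$. The claim follows.

If now $\pi(a)=0$, then $\phi(a^*a)=\phi_B(\pi(a^*)\pi(a))=0$, and $a=0$ by
Proposition \ref{PropPos}.
\end{proof}

\begin{Cor}\label{CorPW}
In any partial compact quantum group $B$, the entries of a maximal family of mutually
inequivalent irreducible unitary corepresentations, chosen to contain the trivial
ones, form a linear basis. Moreover, $\phi_B(b^*b)>0$ for $b\neq0$.
\end{Cor}

\begin{proof}
By Proposition \ref{PropCat}, we can apply Proposition \ref{PropUnique} to the
identity functor of $\Corep_u(B)$, with the given family as $\Irr$. Then $\pi$ sends
the standard basis to the family of entries, and carries \eqref{EqPos} over to $B$.
\end{proof}

\begin{Theorem}[De Commer-Timmermann \cite{DCT}]\label{TheoMain}
Let $\varphi\colon I\to\mathscr{I}$ be a surjection of sets. Then
$A\mapsto(\Corep_u(A),F_A)$ induces a bijection from the isomorphism classes of
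partial compact quantum groups based over $\varphi$ onto the equivalence classes of
concrete partial fusion C$^*$-categories over $\varphi$. Its inverse is induced by
$(\CatCC,F)\mapsto A(\CatCC,F)$.
\end{Theorem}

\begin{proof}
The map is well-defined by Proposition \ref{PropCat}, since an isomorphism of quantum
groups can be applied entrywise to corepresentations. If $B_1$ and $B_2$ have
equivalent images, then both are isomorphic to $A(\Corep_u(B_1),F_{B_1})$ by
Proposition \ref{PropUnique}. So the map is injective.

Let $(\CatCC,F)$ be given. By Proposition \ref{PropPos}, $A=A(\CatCC,F)$ is a partial
compact quantum group based over $\varphi$. By Lemma \ref{LemBialg} and Proposition
\ref{PropStar}, the formulas $G(X)=u^X$ and $G(T)=F(T)$ define a unitary monoidal
$*$-functor $G\colon\CatCC\to\Corep_u(A)$ with $F_AG=F$. It remains to see that $G$
is an equivalence.

Let $x,y\in\Irr$, and let $T\colon u^x\to u^y$ be a morphism, so that
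\[\sum_eT_{he}\,[e|f]_x=\sum_g[h|g]_y\,T_{gf},\qquad h\in E_y,\ f\in E_x.\]
Comparing coefficients in the standard basis, we find $T=0$ if $x\neq y$. If $x=y$,
we find $T_{he}=\delta_{he}T_{ff}$ for all $e,f,h$, so $T$ is a scalar. As
$F(x)\neq0$, the $u^x$ are irreducible and mutually inequivalent. By semi-simplicity
of $\CatCC$, the functor $G$ is fully faithful.

Finally, extend the $u^x$ to a maximal family as in Corollary \ref{CorPW}. The
entries of this family are linearly independent, and those of the $u^x$ already span
$A$. So the family has no other members. Since $\Corep_u(A)$ is semi-simple, $G$ is
essentially surjective.
\end{proof}

\end{document}
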